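\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\su}{\subseteq}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{R}^3}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hW}{\widehat{W}}

\begin{document}

\title[Finite order invariants of immersions]{Finite order invariants of immersions of surfaces into orientable 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
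We classify the finite order invariants, of every order and with values in any Abelian group, on every regular homotopy class of immersions of a closed orientable surface into an orientable 3-manifold. For null-homotopic immersions, we show that Nowik's theorem on order one invariants holds exactly when the universal covering of the manifold is not compact.
\end{abstract}

\maketitle

\section{Introduction}

The theory of finite order invariants for immersions of a closed orientable surface $F$ into $\E$ is due to Nowik. He classified those of order 1 in \cite{o}, and those of all orders in \cite{h}, where they turn out to be functions of a single order 1 invariant. Formulae appear in \cite{a},\cite{f}, and non-orientable surfaces are treated in \cite{n}. For other 3-manifolds $M$, the count of quadruple points was studied in \cite{q}. The general theory was set up in \cite{s} under two hypotheses, that $M$ is aspherical and that the immersions are null-homotopic. That paper constructs an injection $\mu_n:V_n/V_{n-1}\to\Delta_n$ from the invariants of order $n$ into an algebraically defined group, and its main theorem is that $\mu_1$ is onto. The image for $n>1$ is left open.

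Here we treat all orders, and we use neither hypothesis. Given a regular homotopy class $\A$, we define an Abelian group $W$, an affine action of $\pi_1(\A)$ on $W$, and an order 1 invariant $\Phi$ with values in $W$ on the universal covering of $\A$. We prove that the invariants of order at most $n$ on $\A$ are precisely the functions $P\circ\Phi$, where $P$ is a polynomial of degree at most $n$ preserved by the action (Theorem \ref{main}). We then describe $W$ and give formulae for $\Phi$ modulo torsion (Section \ref{univ}). For null-homotopic immersions this yields the following.
\begin{enumerate}
\item $\mu_1$ is onto for all coefficient groups if and only if the universal covering of $M$ is not compact (Theorem \ref{null}). Assume this in the next three items.
\item The image of $\mu_n$ contains $n!\Delta_n$, so $\mu_n$ is onto over $\Q$. Over $\Z$ it need not be.
\item If roots in $\pi_1(M)$ are unique, e.g.\ if $M$ is hyperbolic, the image of $\mu_n$ is given by two explicit conditions (Theorem \ref{roots}).
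\item The order 1 invariants determine all finite order invariants if and only if $\pi_1(M)$ is Abelian (Proposition \ref{ab}).
\end{enumerate}

We take the local analysis from \cite{hk},\cite{o},\cite{s}, with one correction explained in Section \ref{fo}. Induction over spaces of immersions with marked singularities is an idea of \cite{h}, and the use of Euler characteristics and triple points sorted by degree is an idea of \cite{f}. Our references to \cite{s} are to its arXiv version. We have not compared the journal version, which may already contain the correction, or part of the order 1 material of Section \ref{univ} under its two hypotheses.

\section{The covering spaces}\label{cov}

Throughout, $F$ is a closed connected oriented surface, $M$ is a connected oriented 3-manifold without boundary, $\A$ is a component of $Imm(F,M)$, and $i_0\in\A$ is a stable immersion. The orientations give each sheet of an immersion a preferred side. Let $\tM$ be the universal covering of $M$, with $\pi=\pi_1(M)$ acting on the left. Let $L\su\pi$ be the image of $\pi_1(F)$ under $i_0$, and let $r:\hM=L\backslash\tM\to M$. Then $i_0$ has a lift to $\hM$ which is surjective on fundamental groups.

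Let $\tA$ be the universal covering of $\A$, with deck group $\Gamma=\pi_1(\A,i_0)$. A point of $\tA$ is an immersion together with a homotopy class of regular homotopies from $i_0$, and we denote it by the same letter as the immersion. Each $i\in\tA$ has a distinguished lift $\hat i:F\to\hM$. This is covered by a proper $L$-equivariant immersion $\tilde i:\tF\to\tM$, where $\tF$ is the connected covering of $F$ with group $L$.

Put $X=L\backslash\pi$. For $p\in\tM$, the map $x\mapsto xp$ identifies $X$ with a fiber of $r$. A sheet of $i$ through the image of $p$ has \emph{label} $x$ if its lift passes through $xp$.

Since $\tM$ is simply connected, there is a locally constant function $w_{i_0}:\tM-\tilde i_0(\tF)\to\Z$ which drops by 1 whenever a sheet is crossed toward its preferred side. We fix one, and define it at a point of $\tilde i_0(\tF)$ by first pushing the sheets there slightly to their preferred sides. Continuation along regular homotopies gives such a function $w_i$ for every $i\in\tA$. Up to a fixed sign, $w_j-w_i$ is the pull-back of the local degree of the trace $F\times[0,1]\to\hM$ of a path from $i$ to $j$.

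The \emph{degree} of $i$ at $p$ is the function $d_i(p):g\mapsto w_i(gp)$ on $\pi$. We identify $x\in X$ with the characteristic function of that coset, so that $\Z[X]\su\Z^\pi$. When $p$ or $i$ moves so that a sheet labeled $x$ is crossed, $d_i(p)$ changes by $\pm x$. Hence all degrees lie in a single coset $D$ of $\Z[X]$.

\begin{prop}\label{dk}
\begin{enumerate}
\item Replacing $p$ by $h^{-1}p$ translates the labels and the degree on the right by $h$.
\item For $\gamma\in\Gamma$ there are $z_\gamma$ in the centralizer of $L$ and $k_\gamma\in\Z$, such that replacing $i$ by $\gamma i$ replaces each label $x$ by $z_\gamma x$ and each degree $d$ by $z_\gamma d+k_\gamma$.
\item If $z_\gamma=1$ and $\hM$ is not compact, then $k_\gamma=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate. The maps $\widetilde{\gamma i}$ and $\tilde i$ lift the same map, so $\widetilde{\gamma i}=z\tilde i$ for some $z\in\pi$. Both are equivariant, so $z$ commutes with $L$. The function $w_{\gamma i}-w_i\circ z^{-1}$ has no jumps, so it is a constant $k$. By continuity $z$ and $k$ do not depend on $i$. If $z=1$, then $k$ is the pull-back of a compactly supported function on $\hM$, which gives (3).
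\end{proof}

\section{Symbols and marked immersions}\label{sym}

A self intersection of local codimension 1 is called a \emph{CE}. There are four types \cite{hk}, obtained at $\lm=0$ in the following models.
\[
\begin{array}{ll}
E:\ z=0,\ z=x^2+y^2+\lm, & T:\ z=0,\ y=0,\ z=y+x^2+\lm,\\
H:\ z=0,\ z=x^2-y^2+\lm, & Q:\ z=0,\ y=0,\ x=0,\ z=x+y+\lm.
\end{array}
\]
A \emph{co-orientation} declares one sign of $\lm$ to be the positive side. For $E$ and $T$ this is always $\lm<0$. On the positive side of $E,T,Q$ the sheets enclose a small 3-cell. A sheet gets the sign $+$ if the cell is on its non-preferred side, and $-$ otherwise. For $H$ one uses the region between the two sheets at the origin, with the opposite rule. The sheets of $Q$ are ordered, up to even permutation, so that the outward normals to the last three faces of the simplex form a positive basis. A matching of the sheets of two co-oriented CEs of the same type, respecting these data, is realized by a local diffeomorphism preserving orientation, preferred sides and co-orientation \cite[Section 3]{s}.

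A \emph{letter} is a pair $a=x\ep$ with $x\in X$ and $\ep=\pm$, and $\bar a$ is the letter with the same label and the other sign. A \emph{formal symbol} is an expression
\[ E^{ab}_d,\qquad H^{ab}_d,\qquad T^{abc}_d,\qquad Q^{abce}_d\qquad(d\in D), \]
taken up to permutation of the letters, even in the case of $Q$. A \emph{symbol} is an orbit of formal symbols under the right action of $\pi$. A co-oriented CE of $i\in\tA$ has a formal symbol at each lift $p$ of its location, and so by Proposition \ref{dk}(1) it has a well defined symbol.

More generally, a \emph{labeled configuration} is a germ of finitely many sheets through a point, stable away from that point, together with preferred sides, labels in $X$, and a degree in $D$.

\begin{lemma}\label{real}
Any finite list of labeled configurations occurs, at distinct points, in some $i\in\tA$ which is stable elsewhere.
\end{lemma}

\begin{proof}
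Choose $p_1,\dots,p_m\in\tM$ over distinct points of $M-i_0(F)$. For each sheet required at $p_k$, with label $x$, push a finger of $\hat i_0$ to the point $xp_k$ and shape its tip into that sheet. Pushing a further finger across a point $xp_k$ changes the degree at $p_k$ by $x$ or by $-x$, according to the side from which the finger is pushed. Finitely many such moves correct all the degrees. Now project to $M$ and apply general position.
\end{proof}

Let $S=(s_1,\dots,s_m)$ be a list of symbols. An \emph{$S$-marked immersion} is a point of $\tA$ with $m$ distinguished co-oriented CEs, having the symbols $s_1,\dots,s_m$. Let $I_0(S)$ be the space of those which are otherwise stable.

We will use the Smale--Hirsch theorem \cite{hi} in its parametric form. For a compact surface and a 3-manifold, the differential is a weak homotopy equivalence from immersions to bundle monomorphisms, also relative to the boundary, and restriction of immersions to a subsurface is a fibration. The next proposition extends \cite[Proposition 3.2]{s}.

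\begin{prop}\label{conn}
Any $i,j\in I_0(S)$ are joined by a path of $S$-marked immersions which stays in $I_0(S)$, except for finitely many transverse passages through an unmarked CE.
\end{prop}

\begin{proof}
Lift the marked points of $i$ and of $j$ to $\tM$ so that corresponding formal symbols agree. Apply to $i$ an ambient isotopy of $M$ whose lift carries the first set of points to the second, say $p_1,\dots,p_m$, and then an isotopy of $F$. In this way we arrange that $\hat i=\hat j$ near a union $U$ of disjoint discs whose interior contains all preimages of the marked points, that the co-orientations agree, and that $d_i(p_k)=d_j(p_k)$. Let $J_t$ be any path from $i$ to $j$ in $\tA$.

On each disc of $U$, the path $\hat J_t$ gives a loop of immersions into $\hM$, that is, an element of $\pi_1$ of the oriented frame bundle of $\hM$. The maps $\pi_1(F)\to\pi_1(\hM)$ and $\pi_1(SO_2)\to\pi_1(SO_3)$ are onto. So every such element is obtained by dragging the disc around $F$, away from the other discs, and rotating it. Composing $j$ with such isotopies of $F$, and prolonging $J_t$ accordingly, we make all these loops null-homotopic. By the fibration property we may then take $J_t$ to be stationary near $U$.

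Let $F_0=F-\operatorname{int}U$ and $Y=F_0\times[0,1]$, and let $N\su\hM$ be the discrete set of all points $xp_k$. The map $\hat J:Y\to\hM$ sends $\pa Y$ into $\hM-N$. The pair $(\hM,\hM-N)$ is 2-connected. So the only obstruction to deforming $\hat J$ off $N$, relative to $\pa Y$, lies in
\[ H^3\big(Y,\pa Y;\pi_3(\hM,\hM-N)\big)=H_0\big(Y;\pi_3(\hM,\hM-N)\big)=H_3(\hM,\hM-N). \]
The coefficients are local, and the last equality is the relative Hurewicz theorem together with the surjectivity of $\pi_1(Y)\to\pi_1(\hM)$. The obstruction is $\hat J_*[Y]$. Its components are the local degrees of $\hat J$ at the points of $N$, and these vanish because $d_i(p_k)=d_j(p_k)$.

The resulting deformation is covered by a deformation of bundle monomorphisms. Apply the Smale--Hirsch theorem to immersions of $F_0$ into $M$, and into the complement of the marked points. It shows that $J_t$ is homotopic, with fixed ends, to a regular homotopy which is stationary near $U$ and in which $F_0$ avoids the marked points. This is still a path from $i$ to $j$ in $\tA$, and it remains to make it generic away from the marked points.
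\end{proof}

\section{Finite order invariants}\label{fo}

Let $\G$ be an Abelian group. An \emph{invariant} is a locally constant $\G$-valued function on the stable immersions in $\A$. It has \emph{order at most $n$} if its alternating sum over the $2^{n+1}$ resolutions of any immersion with $n+1$ CEs is 0. These invariants form the group $V_n=V_n(\G)$. The same definitions apply on $I_0(S)$, where only unmarked CEs are resolved. Order at most $-1$ means zero.

Let $\Lambda=\Z[t_x^{\pm1}:x\in X]$ act on formal symbols, $t_x$ adding $x$ to the degree. Put $\de_x=1-t_x^{-1}$ and $\de_{x\ep}=\ep\de_x$. Let $\hW$ be the $\Lambda$-module spanned by the formal symbols subject to the following relations, in each of which a common subscript $d$ is omitted.
\begin{gather}
E^{ab}=H^{ab}=-H^{\bar a\bar b},\qquad T^{abc}=T^{\bar a\bar b\bar c},\qquad Q^{abce}=-Q^{\bar b\bar a\bar c\bar e},\label{r1}\\
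T^{abc}-T^{ab\bar c}=\de_cE^{ab},\label{r2}\\
Q^{abce}-Q^{bac\bar e}=\de_eT^{abc},\label{r3}\\
\sum_{j=1}^5\de_{a_j}Q^{\bar a_1\cdots\bar a_{j-1}a_{j+1}\cdots a_5}=0.\label{r4}
\end{gather}
Let $W=\hW_\pi$, where a subscript $\pi$ always denotes coinvariants for the right action. Thus $W$ is generated by the symbols.

These relations are equivalent to those of \cite[Section 4]{s}, whose derivation is local and applies to labels in $X$. There they express the reversal of a co-orientation, and the vanishing of the signed sum of symbols along a small loop around each of the six types of local codimension 2 strata. Our (\ref{r4}) is equation (6) of \cite{s}, with terms five places apart combined by means of (\ref{r1}).

One correction is needed. In equation (5) of \cite{s} the two $Q$ terms carry the same ordering, whereas in (\ref{r3}) the orderings differ by a transposition. The model in question is $z=0$, $y=0$, $x=0$, $z=y+(x-\lm_1)^2+\lm_2$. For $\lm_1=0$ and $\lm_2<0$ it contains two simplices, one belonging to each quadruple point. The reflection $x\mapsto-x$ exchanges them and preserves every sheet, so their orderings are indeed opposite. This has no effect when $M=\E$, nor on the method of \cite{s}. We always use the corrected relation.

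For a stable $i\in\tA$, let $\Phi(i)\in W$ be the sum of the symbols of the CEs along a generic path from $i_0$ to $i$, each signed by the direction in which it is crossed. A generic homotopy of paths meets, in codimension 2, only pairs of CEs and the six types of strata just mentioned \cite{hk},\cite{o}. Since $\tA$ is simply connected, $\Phi$ is well defined. We define $\Phi$ on $I_0(S)$ by resolving the marked CEs negatively.

By Proposition \ref{dk}(2), each $\gamma\in\Gamma$ induces an automorphism $\gamma_*$ of $W$, and
\begin{equation}\label{act}
\Phi(\gamma i)=\gamma_*\Phi(i)+\beta(\gamma),\qquad\text{where }\beta(\gamma)=\Phi(\gamma i_0).
\end{equation}
So $u\mapsto\gamma_*u+\beta(\gamma)$ is an affine action of $\Gamma$ on $W$.

For a function $P:W\to\G$ put $\nabla_vP(u)=P(u+v)-P(u)$. We call $P$ a \emph{polynomial of degree at most $n$} if $\nabla_{v_0}\cdots\nabla_{v_n}P=0$ for all $v_0,\dots,v_n$. It suffices to check this when the $v_k$ are symbols. For such $P$, the function $\nabla_{v_1}\cdots\nabla_{v_n}P$ is constant, and its value is a symmetric multi-additive function $\nabla^nP$ of $v_1,\dots,v_n$. The alternating sum of $P\circ\Phi$ over the resolutions of CEs with symbols $v_1,\dots,v_k$ is a value of $\nabla_{v_1}\cdots\nabla_{v_k}P$. In particular $P\circ\Phi$ has order at most $n$.

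\begin{lemma}\label{uniq}
Fix a finite list of labeled configurations and a stable resolution of each. Suppose a polynomial $P$ vanishes at $\Phi(i)$ whenever $i$ is obtained, by these resolutions, from an immersion which displays the list and is otherwise stable. Then $P=0$.
\end{lemma}

\begin{proof}
Let $P$ have degree at most $n\geq0$. By Lemma \ref{real} the list occurs together with $n$ further CEs having any prescribed symbols. Summing over their $2^n$ resolutions gives $\nabla^nP=0$, so $P$ has degree at most $n-1$. Repeating this gives $P=0$.
\end{proof}

\begin{prop}\label{poly}
For every list $S$, each invariant $f$ of order at most $n$ on $I_0(S)$ equals $P\circ\Phi$ for a unique polynomial $P$, and $P$ has degree at most $n$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{uniq}. For existence we use induction on $n$, for all $S$ at once, the case $n=-1$ being trivial. For a symbol $s$, define $f_s$ on $I_0(S,s)$ as the difference of the values of $f$ on the positive and negative resolutions of the last marked CE. It has order at most $n-1$, so $f_s=P_s\circ\Phi$ with $P_s$ of degree at most $n-1$. Define a permutation of $W\times\G$ by
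\[ \rho_s(u,y)=(u+s,\ y+P_s(u)). \]
When an $S$-marked immersion crosses an unmarked CE with symbol $s$ in the positive direction, the pair $(\Phi,f)$ changes by $\rho_s$.

We claim that $s\mapsto\rho_s$ extends to an action of $W$. As a group, $W$ is presented by the symbols and three kinds of relators. These are the commutators, the words expressing reversal of a co-orientation, and the words read around the local codimension 2 strata. Each relator is the word read along a small closed path near a fixed list of labeled configurations: respectively a loop around a pair of CEs, a path crossing one CE and returning, and a loop around the stratum. The corresponding product of the $\rho_s^{\pm1}$ has the form
\[ (u,y)\mapsto(u,\ y+R(u)), \]
where $R$ is a sum of translates of polynomials $\pm P_s$, and so is a polynomial. This product fixes $(\Phi(i),f(i))$ whenever $i\in I_0(S)$ is the initial point of such a closed path. Lemma \ref{uniq}, applied to those configurations together with $S$, gives $R=0$. This proves the claim.

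Define $P$ by $\rho_u(0,0)=(u,P(u))$ for $u\in W$. Then $\nabla_sP=P_s$ for every symbol $s$, so $P$ has degree at most $n$. Moreover $f-P\circ\Phi$ does not change at any unmarked CE. By Proposition \ref{conn} it is a constant, which we add to $P$.
\end{proof}

An invariant on $\A$ is the same as an invariant on $\tA$ which is preserved by $\Gamma$. By (\ref{act}) and uniqueness, $P\circ\Phi$ is preserved by $\Gamma$ if and only if $P$ is. Let $\Delta_n=\Delta_n(\G)$ be the group of symmetric multi-additive maps $W^n\to\G$ preserved by all $\gamma_*$. Put $\mu_n(P\circ\Phi)=\nabla^nP$, which records the alternating sums at immersions with $n$ CEs. In the setting of \cite{s} these are the $\Delta_n$ and $\mu_n$ defined there (see Proposition \ref{lin}). Taking $S$ empty in Proposition \ref{poly}, we arrive at our classification.

\begin{thm}\label{main}
Let $F$ be a closed orientable surface, $M$ an orientable 3-manifold, $\A$ any regular homotopy class of immersions of $F$ into $M$, and $\G$ any Abelian group. For every $n$, the map $P\mapsto P\circ\Phi$ is an isomorphism onto $V_n(\G)$ from the group of polynomials $P:W\to\G$ of degree at most $n$ which satisfy
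\[ P(\gamma_*u+\beta(\gamma))=P(u)\qquad\text{for all }\gamma\in\Gamma,\ u\in W. \]
The image of the injection $\mu_n:V_n/V_{n-1}\to\Delta_n$ consists of the forms $\nabla^nP$ of these polynomials. In particular, $\psi\in\Delta_1$ is in the image of $\mu_1$ if and only if $\psi\circ\beta=0$.
\end{thm}

\section{The universal group}\label{univ}

Let $A_1$ and $A_3$ be the free Abelian groups on the expressions $[x]_d$ and $[xyz]_d=[yzx]_d$ respectively, with $x,y,z\in X$ and $d\in D$. Choosing an origin in $D$, we regard them as free $\Lambda$-modules. Let $\mm\su\Lambda$ be the ideal generated by the $\de_x$.

Let $i\in\tA$ be stable. A point $v\in F$ determines an element $[x]_d\in(A_1)_\pi$, where $x$ is the label of the sheet through $v$ and $d$ is the degree at $i(v)$. Let $\sigma(i)\in(A_1)_\pi$ be the integral of this function with respect to Euler characteristic. That is, we sum its values with signs $(-1)^{\dim}$ over the open cells of a decomposition of $F$ adapted to the double curves. A triple point determines $[xyz]_d$, the labels being ordered so that the preferred normals form a positive basis. Let $\tau(i)\in(A_3)_\pi$ be the sum over all triple points.

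Consider a CE with letters $a_j=x_j\ep_j$. We compute the jump $\kappa=(\kappa_1,\kappa_3)\in A_1\oplus A_3$ of $(\sigma,\tau)$, using one lift of a small ball. On the $j$th sheet let $N_l$ be the closed non-preferred side of the $l$th sheet. The integrand there is $\prod_{l\neq j}(t_{x_l}^{-1}+\de_{x_l}1_{N_l})[x_j]$. The curves $\pa N_l$ undergo a birth or saddle move for $E,H$, the birth of a bigon for $T$, and a triangle move for $Q$. Among the intersections of the $N_l$, only the intersection of all of them can change its Euler characteristic. The change is $\prod_{l\neq j}\ep_l$ if these signs are all equal, and 0 otherwise. Hence
\[ \kappa_1=\sum_j\Big(\prod_{l\neq j}\de_{a_l}\Big)[x_j], \]
summed over those $j$ for which the signs $\ep_l$, $l\neq j$, are all equal. A CE of type $T$ creates two mirror image triple points. At a CE of type $Q$, the triple point $\nu_j$ of the sheets other than the $j$th crosses the $j$th sheet. So
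\[ \kappa_3(E)=\kappa_3(H)=0,\quad \kappa_3(T)=[x_1x_2x_3]+[x_2x_1x_3],\quad \kappa_3(Q)=\sum_j\de_{a_j}\nu_j . \]
Jumps add up to zero along closed paths, so $\kappa$ is defined on $\hW$. The induced map on $W$ sends $\Phi(i)$ to $(\sigma(i)-\sigma(i_0),\tau(i)-\tau(i_0))$.

Let $\B$ be the $\Z/2$ vector space with basis $\mathbf h_x$ and $\mathbf q_{xy}=\mathbf q_{yx}$, for $x,y\in X$. Define $\eta:\hW\to\B$ by sending $E_d^{x+,x-}$ and $H_d^{x+,x-}$ to $\mathbf h_x$, every $Q$ whose labels are $x,x,y,y$ in some order to $\mathbf q_{xy}$, and all other formal symbols to 0. The relations are respected, since $\eta$ ignores degrees, and on $Q$ it also ignores signs and ordering.

Let $C$ be the graded $\Lambda$-algebra generated by $X$ subject to $xy=-yx$, including $2x^2=0$, with the graded derivation $\pa x=\de_x$. The square-free words span the Koszul complex $C^0$, which is a free resolution of $\Lambda/\mm=\Z$. The complex $C$ is the direct sum of $C^0$ and of one copy of $C^0/2$ for each nontrivial monomial in the cycles $x^2$. Therefore $H_3(C)=0$, and $H_4(C)$ is the $\Z/2$ vector space with basis the $x^2y^2$. Write $\tau\mapsto\bar\tau$ for the map $A_3\to C_3$, $[xyz]\mapsto xyz$. Its kernel is spanned by the elements $[xyz]+[yxz]$. By our ordering convention,
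\begin{equation}\label{bd}
\bar\kappa_3(Q^{a_1a_2a_3a_4})=\ep_1\ep_2\ep_3\ep_4\,\pa(x_1x_2x_3x_4).
\end{equation}
Finally, define $\omega:A_1\oplus A_3\to\Lambda$ by $\omega[x]=2\de_x$ and $\omega[xyz]=-\de_x\de_y\de_z$.

\begin{thm}\label{str}
The map $(\kappa,\eta)$ is an isomorphism of $\hW$ onto $A\oplus\B$, where
\[ A=\{(\sigma,\tau)\in A_1\oplus A_3\ :\ \sigma\in\mm A_1,\ \ \pa\bar\tau=0,\ \ \omega(\sigma,\tau)\in4\Lambda\}. \]
Thus $W=A_\pi\oplus\B_\pi$.
\end{thm}

\begin{proof}
Let $W_E\su W_T\su\hW$ be the submodules generated by the $E$ symbols, and by the $E$ and $T$ symbols. By (\ref{r1}), $W_E$ is generated by $e_{xy}=E^{x+,y+}=e_{yx}$ and $e'_{xy}=E^{x+,y-}=-e'_{yx}$, and
\[ \kappa(e_{xy})=\de_x[y]+\de_y[x],\qquad\kappa(e'_{xy})=\de_x[y]-\de_y[x]. \]
Since $t_x^{-1}=1-\de_x$, finitely many coefficients in $\Lambda$ can always be made polynomials in the $\de_x$ by multiplying by a unit. We then use the grading by monomials in which $[x]$ has multidegree $\de_x$, and $e_{xy},e'_{xy}$ have multidegree $\de_x\de_y$. It is preserved by $\kappa$.

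\emph{Injectivity.} Suppose $\kappa(u)=0$ and $\eta(u)=0$. Modulo $W_T$, relation (\ref{r3}) says that changing one sign of a $Q$ has the effect of an odd permutation. Then (\ref{r1}) becomes antisymmetry, and (\ref{r4}) becomes $\pa(x_1\cdots x_5)=0$. So $Q^{a_1a_2a_3a_4}\mapsto\ep_1\ep_2\ep_3\ep_4x_1x_2x_3x_4$ identifies $\hW/W_T$ with $C_4/\pa C_5$. By (\ref{bd}) the class of $u$ lies in $H_4(C)$, on which the $\mathbf q$ coordinates of $\eta$ are injective. Hence $u\in W_T$. Modulo $W_E$, a $T$ does not depend on its signs, by (\ref{r2}). The elements $[xyz]+[yxz]$ for distinct unordered triples are independent over $\Lambda$, so $u\in W_E$.

From (\ref{r1}) and (\ref{r2}),
\[ \de_ze'_{xy}=T^{x+,y-,z+}-T^{x-,y+,z+}=\de_xe_{yz}-\de_ye_{xz}. \]
Computing $\de_v\de_ze'_{xy}$ in two ways gives
\begin{equation}\label{four}
\de_y\de_ve_{xz}-\de_x\de_ve_{zy}+\de_x\de_ze_{yv}-\de_y\de_ze_{vx}=0.
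\end{equation}
Write $u$ with polynomial coefficients, and use the first identity to make the coefficients of the $e'_{xy}$ constant. Each homogeneous part of this expression is killed by $\kappa$. In total degree 2 this leaves only a combination of the $e'_{xx}$. These have order dividing 2 and are detected by $\eta$, so it is enough to show that each part of higher degree vanishes.

Fix a monomial $m$ of total degree at least 3. Form the graph with an edge $xy$ whenever $\de_x\de_y$ divides $m$, loops included. The part of $u$ of multidegree $m$ is an integer weighting of the edges whose sum at each vertex is zero, loops counting twice. Such a weighting is a sum of closed walks of even length, taken with alternating signs. A closed walk $x,z,y,v$ of length 4 gives zero at once if $x=y$ or $z=v$. Otherwise a vertex can be repeated only along a loop, so $\de_x\de_y\de_z\de_v$ divides $m$, and the walk gives zero by (\ref{four}). In a longer walk, if two vertices three steps apart are distinct, the edge joining them splits the walk into one of length 4 and a shorter one. If there are no such vertices, the walk has period 3, and its alternating sum is zero. Hence $u=0$.

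\emph{The image.} The formulae for $\kappa$ show that it takes values in $A$. For the last condition, $\omega\kappa$ of a formal symbol is $\prod_j\de_{x_j}$ times $0$ or $\pm4$. Conversely, let $(\sigma,\tau)\in A$. Since $H_3(C)=0$, we can subtract images of $Q$ symbols to get $\bar\tau=0$, and then images of $T$ symbols to get $\tau=0$. Now each homogeneous part of $\sigma$ has total degree at least 2 and an even sum of coefficients. So it is a combination of the $\kappa(e_{xy})$ and $\kappa(e'_{xy})$. Finally, $\kappa$ kills $e'_{xx}$ and $Q^{x+,x-,y+,y-}$, which $\eta$ sends to $\mathbf h_x$ and $\mathbf q_{xy}$.
\end{proof}

We now compute $\Phi$ modulo torsion. For the rest of this section all modules are tensored with $\Q$. Then $A_3=A_3^+\oplus C_3$, where the projection $\tau\mapsto\tau^+$ forgets the cyclic order. Theorem \ref{str} gives
\[ W\otimes\Q=(\mm A_1)_\pi\oplus(A_3^+)_\pi\oplus(Z_3)_\pi,\qquad Z_3=\ker(\pa:C_3\to C_2). \]
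The first and last summands need not inject into $(A_1)_\pi$ and $(C_3)_\pi$, so $\sigma$ and $\bar\tau$ must be refined.

Fix a triangulation of $F$ transverse to the double curves of $i_0$. Let $\Omega\su\tF$ be a union of lifts of the open simplices, one for each. For $i$ transverse to the triangulation in the same sense, put
\[ \Psi(i)=\int_\Omega[L]_{d_i(\tilde i(v))}\,d\chi(v)\in A_1, \]
where $L\in X$ is the trivial coset. The coefficients of $\Psi(i)$ add up to $\chi(F)$, so $\Psi(i)-\Psi(i_0)\in\mm A_1$.

Next, let $K$ be the affine space $D+\R[X]$, divided into unit cubes with vertex set $D$. Its cellular chain complex is $C^0$. Replace the jumps of $d_i:\tM\to D$ by linear ramps across thin collars of the sheets. This gives a continuous $\pi$-equivariant map $c_i$ from $\tM$ to the 3-skeleton $K^3$. The straight line homotopy from $c_i$ to $c_j$ descends to a map $[0,1]\times M\to K/\pi$. Outside a compact set it is stationary, with values in the vertices. The stabilizer of a cube acts on it through a finite group, so this map defines a class
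\[ \Theta(i,j)\in H_4(K/\pi,K^3/\pi;\Q)=(C_4/\pa C_5)_\pi\cong(Z_3)_\pi . \]

\begin{prop}\label{form}
In $W\otimes\Q$ we have
\[ \Phi(i)=\big(\Psi(i)-\Psi(i_0),\ \ \tau^+(i)-\tau^+(i_0),\ \ -\Theta(i_0,i)\big). \]
\end{prop}

\begin{proof}
We follow both sides along a generic path from $i_0$. The middle component is clear.

We may assume that CEs occur in the interiors of triangles. At a CE, $\Psi$ changes by the terms of $\kappa_1$, each translated by some element of $\pi$. Each term lies in $\mm A_1$, so the change in $(\mm A_1)_\pi$ is $\kappa_1$. Also $\Psi$ changes when transversality to the triangulation fails, which happens in a small disc. Compute in one lift of this disc, and let $\xi_e$ be the change in the integral over the open simplex $e$. Then $\xi_e\in\mm A_1$, because $\chi(e)$ does not change, and $\sum\xi_e=0$, because the integral over the whole disc does not change. The change in $\Psi$ is a sum of translates of the $\xi_e$, so it vanishes in $(\mm A_1)_\pi$.

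Since $K$ is convex, any equivariant homotopy which is stationary outside a compact subset of $M$ may be used to compute $\Theta$. Thus $\Theta(i_0,j)=\Theta(i_0,i)+\Theta(i,j)$. If $i,j$ are joined through stable immersions, then $c_i,c_j$ are homotopic within $K^3$, and $\Theta(i,j)=0$. If they are the two resolutions of a CE, then $c_i,c_j$ differ only over a ball, and $\Theta(i,j)$ is the class of the 3-cycle formed by their restrictions to one lift of the ball. Near a triple point $[xyz]_d$ with distinct labels, $c_i$ covers the corresponding cube with degree $-1$. Elsewhere it maps into the 2-skeleton. So this cycle is $-\bar\kappa_3$.
\end{proof}

These formulae involve only $\tilde i$ and $w_i$. Applied to $i=\gamma i_0$, they give the action of $\gamma$ on $W\otimes\Q$ in terms of $z_\gamma$ and $k_\gamma$ alone. A polynomial with values in a torsion-free group factors through $W$ modulo torsion, since a periodic polynomial $\Z\to\G$ is then constant. So for torsion-free $\G$, all the data in Theorem \ref{main} are given in closed form. For example, if $L$ has trivial centralizer and $\hM$ is not compact, then by Proposition \ref{dk}(3) the action is trivial, and every $\mu_n$ is onto for $\G=\Q$.

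\section{Null-homotopic immersions}\label{nh}

Now let $\A$ consist of null-homotopic immersions, so that $L=1$, $\hM=\tM$ and $X=\pi$. By the Smale--Hirsch theorem we may take $i_0$ inside a ball $B_0\su M$, as in \cite[Lemma 5.1]{s}. We take $w_{i_0}$ to vanish outside the lift of $B_0$ containing $\tilde i_0(F)$, so $D=\Z[\pi]$. We will use the main result of \cite{o}, which in our notation says that $\beta=0$ when $M=\E$.

\begin{prop}\label{lin}
If $\tM$ is not compact, then $k_\gamma=0$ and $\beta(\gamma)=0$ for all $\gamma\in\Gamma$, and every element of $\pi$ occurs as some $z_\gamma$.
\end{prop}

\begin{proof}
As in \cite{s}, carrying $B_0$ around loops in $M$ realizes every $z_\gamma$, with $k_\gamma=0$ and with no CEs. So it remains to consider the subgroup $\Gamma_1=\pi_1(Imm(F,\tM))$ on which $z_\gamma=1$. There $k_\gamma=0$ by Proposition \ref{dk}(3), and so $\beta$ is a homomorphism on $\Gamma_1$.

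Suppose an open set $N$ with $B_0\su N\su M$ is diffeomorphic to $\E$ or to $\E-\{0\}$. Then $\beta$ vanishes on loops of immersions into $N$. Indeed, $N$ lifts to $\tM$. Computed in this lift, all labels are 1 and all degrees are the ordinary degrees in $\E$. Sending the symbols for $\E$ to these symbols respects the relations, so the assertion follows from \cite{o}.

Fix a parallelization of $M$. By the Smale--Hirsch theorem,
\[ \Gamma_1=[\Sigma F,\tM]\times\pi_1(Mono(TF,\E)), \]
where $\Sigma F$ is the suspension. The second factor comes from loops in a ball, so $\beta$ vanishes on it. The first factor is an extension of $\pi_2(M)^{b_1(F)}$ by a quotient of $\pi_3(M)$.

By the sphere theorem \cite{he}, $\pi_2(M)$ is generated as a $\pi$-module by embedded spheres. After an ambient isotopy, any translate $s$ of such a sphere generates $\pi_2(N)$ for some $N\cong\E-\{0\}$ containing $B_0$. So $\beta$ vanishes on $s_*[\Sigma F,S^2]$, for all $s$ in a set generating $\pi_2(M)$ as a group. Since $H_3(\tM)=0$, Whitehead's exact sequence \cite{w} shows that $\pi_3(M)$ is generated by the composites of these $s$ with the Hopf map, and by the Whitehead products $[s,s']$. It therefore remains only to show that $\beta$ vanishes on the image of each $[s,s']$.

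If $F$ has positive genus, choose a degree one map $(\alpha,\alpha'):F\to S^1\times S^1$. Up to sign, the image of $[s,s']$ in $[\Sigma F,\tM]$ is the commutator of $s\circ\Sigma\alpha$ and $s'\circ\Sigma\alpha'$, by the description of Whitehead products as Samelson products. Since $W$ is Abelian, $\beta$ kills it.

If $F=S^2$, choose a disc $U\su F$ and a small ball $B'\su B_0-i_0(U)$ meeting $i_0(F)$ in one disc. The map $\pi_2(M-B')\to\pi_2(M)$ is onto. So by the Smale--Hirsch theorem, $[s,s']$ is represented by a loop which moves only $U$, within $M-B'$. Attach an embedded handle to the surface inside $B'$. This gives a loop of tori which represents $[s,s']$ and has the same CEs with the same symbols, so the previous case applies.
\end{proof}

\begin{thm}\label{null}
Let $\A$ be a regular homotopy class of null-homotopic immersions of $F$ into an orientable 3-manifold $M$.
\begin{enumerate}
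\item If $\tM$ is not compact, then $V_n(\G)$ is the group of polynomials $W\to\G$ of degree at most $n$ which are invariant under left multiplication by $\pi$. The image of $\mu_n$ contains $n!\Delta_n$. In particular $\mu_1$ is onto for every $\G$, and every $\mu_n$ is onto for $\G=\Q$.
\item If $\tM$ is compact, then $\mu_1$ is not onto for $\G=\Z/2$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion of (1) is Theorem \ref{main} together with Proposition \ref{lin}. For $\psi\in\Delta_n$, the polynomial $P(u)=\psi(u,\dots,u)$ is invariant, and $\nabla^nP=n!\psi$.

In (2) we have $\tM\cong S^3$ by Perelman's theorem \cite{mt}. The sum of the $\mathbf q_{xx}$ coordinates of $\eta$ is an element of $\Delta_1(\Z/2)$, which counts the quadruple points of the lifted immersion. So we need a loop of immersions into $S^3$, in the given class, with an odd number of quadruple points. (Loops with an odd number of quadruple points in certain manifolds go back to \cite{q}.)

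A sphere can be turned inside out in $S^3$ through embeddings, while every generic eversion in $\E$ has an odd number of quadruple points \cite{mb},\cite{a}. Together these give the required loop for $F=S^2$. After composing it with a loop in $SO_4$ and deforming it, which does not change the parity, we may assume it is stationary on a disc. At a generic point of this disc, form the connected sum with a very small copy of $i_0$. This gives a loop in the class of $i_0$. Each time the moving part of the sphere passes the small copy, it adds one quadruple point for each triple point of $i_0$. The number of these triple points is even \cite{b}, so the total remains odd.
\end{proof}

Until the closing remarks we assume that $\tM$ is not compact. Then $\Phi(i)$ depends only on the lift $\tilde i$.

\begin{prop}\label{ab}
The values of the order 1 invariants determine the values of all finite order invariants if and only if $\pi$ is Abelian. If $\pi$ is not Abelian, this already fails for an integer valued invariant of order 2.
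\end{prop}

\begin{proof}
If $\pi$ is Abelian, left and right multiplication coincide. So $\pi$ acts trivially on $W$, and $\Phi$ is itself an order 1 invariant on $\A$.

Otherwise let $gh\neq hg$. The group $\Gamma$ permutes the natural basis of $(A_1)_\pi$. Taking this basis to be orthonormal, $f=\|\sigma\|^2$ is an invariant of order at most 2 on $\A$. Let $s=E^{1+,1+}_h$, so that $gs=E^{1+,1+}_{ghg^{-1}}$. The vectors $\kappa_1(s)$ and $\kappa_1(gs)$ are nonzero and orthogonal. Take an immersion with three CEs having the symbols $s,gs,s$. For either sign $\ep$, every order 1 invariant agrees on the resolutions $(+,-,\ep)$ and $(-,+,\ep)$. But the difference between the values of $f$ on these two resolutions changes with $\ep$ by $2\|\kappa_1(s)\|^2\neq0$.
\end{proof}

To be more explicit we split $\hW$. We have $\Lambda=\bigoplus_Y\Lambda_Y$ over the finite subsets $Y\su\pi$, where $\Lambda_Y=(\prod_{x\in Y}\de_x)\Z[t_x^{\pm1}:x\in Y]$. To the product of an element of $\Lambda_Y$ with a formal symbol of degree 0, assign the union of $Y$ and the labels. Grade $A_1$, $A_3$ and $\B$ in the same way. Relations (\ref{r1})--(\ref{r4}) and the maps $\kappa,\eta$ are homogeneous, so
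\begin{equation}\label{spl}
\hW=\bigoplus_Y\hW_Y,\qquad Y\su\pi\ \text{ finite and nonempty}.
\end{equation}
The translation $x\mapsto gxh$ carries $\hW_Y$ to $\hW_{gYh}$, and it is the identity on $\hW_Y$ if it fixes $Y$ pointwise.

Suppose $\pi$ is torsion-free. Then it acts freely on the sets $Y$ from the right. Hence, by Theorem \ref{str}, $W$ embeds in $(A_1\oplus A_3\oplus\B)_\pi$. We know the first two components of $\Phi$, and the third has the following coordinates. The $\mathbf h$ coordinate counts, mod 2, the tangencies of the lift at which the preferred sides agree. The $\mathbf q_{1,1}$ coordinate counts the quadruple points of the lift. There is one more coordinate $\mathbf q_{g,1}$ for each pair $g^{\pm1}\neq1$. Let $\mathcal D\su\tM$ be the double curve of $\tilde i$. It is a mod 2 cycle, disjoint from $g\mathcal D$ for stable $i$. The two cycles cross exactly at the CEs with labels $x,x,y,y$ and $xy^{-1}=g^{\pm1}$, and they cross there once, because $g\neq g^{-1}$. So, up to a constant, this coordinate is the mod 2 linking number $lk(\mathcal D,g\mathcal D)$.

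\begin{thm}\label{sep}
Let $\tM$ be non-compact and $\pi$ torsion-free. Two stable immersions in a null-homotopic class $\A$ agree under all finite order invariants if and only if they have lifts to $\tM$ such that:
\begin{enumerate}
\item the lifts have the same $\sigma$, the same $\tau$, and the same mod 2 linking numbers $lk(\mathcal D,g\mathcal D)$ for all $g\neq1$;
\item a generic regular homotopy between the lifts has an even number of quadruple points, and an even number of tangencies at which the preferred sides agree.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions say that the two values of $\Phi$ lie in one $\pi$-orbit. So we must show that invariant polynomials separate the orbits in $(A_1\oplus A_3\oplus\B)_\pi$, whose coordinates are permuted by $\pi$. Let $u,u'$ lie in different orbits, the support of $u$ being at least as large as that of $u'$. Let $2^k$ exceed twice the absolute value of all their integer coordinates, with $k\geq1$. Let $P(v)\in\Z/2$ be the number of elements $u''$ in the orbit of $u$ such that $v\equiv u''\pmod{2^k}$ on the support of $u''$. This number is finite, $P$ is invariant, $P(u)=1$ and $P(u')=0$. A $\Z/2$ valued function on $\Z$ of period $2^k$ is a polynomial of degree less than $2^k$, since $\nabla_1^{2^k}=\nabla_{2^k}$ mod 2. Thus $P$ is a pointwise finite sum of polynomials of bounded degree, and so is a polynomial.
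\end{proof}

Suppose now that $\pi$ has \emph{unique roots}, that is, $g^k=h^k$ with $k>0$ implies $g=h$. This holds for free groups, for torsion-free Abelian groups, and for orientable hyperbolic 3-manifolds. If $gYh^{-1}=Y$, then for $y\in Y$ some $k>0$ satisfies $g^ky=yh^k$. So $y^{-1}gy=h$, which means that $Y$ is fixed pointwise.

By Theorem \ref{str}, each $\hW_Y$ is the sum of a free Abelian group and a $\Z/2$ vector space. Choose bases for one $Y$ in each two-sided orbit, and translate them. By (\ref{spl}) we obtain
\[ W=\Z[\mathcal B_0]\oplus(\Z/2)[\mathcal B_1], \]
with $\pi$ permuting $\mathcal B_0$ and $\mathcal B_1$. An element $\psi\in\Delta_n$ is then a $\pi$-invariant function on the monomials $m$ of degree $n$ in $\mathcal B_0\cup\mathcal B_1$, with $2\psi(m)=0$ whenever $m$ involves $\mathcal B_1$. Let $\bar m$ be obtained from a monomial $m$ by lowering to 1 every positive exponent of an element of $\mathcal B_1$, and let $\varrho(m)=\deg m-\deg\bar m$. The case $\pi=1$, $M=\E$ of the following is the main theorem of \cite{h}.

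\begin{thm}\label{roots}
Let $\tM$ be non-compact, let $\pi$ have unique roots, and let $\A$ be null-homotopic. Then $\psi\in\Delta_n(\G)$ is in the image of $\mu_n$ if and only if $\psi(m)$ depends only on $\bar m$ and lies in $2^{\varrho(m)}\G$, for all $m$ of degree $n$. In particular, $\mu_n$ is onto whenever $\G$ has no 2-torsion.
\end{thm}

\begin{proof}
Polynomials of degree at most $n$ are the homomorphisms to $\G$ from the group ring of $W$ modulo the $(n+1)$st power of its augmentation ideal. This ring is generated by the elements $\xi_b=[b]-1$. The relations are that monomials of degree greater than $n$ vanish, and that $\xi_b^2=-2\xi_b$ for $b\in\mathcal B_1$. So an invariant polynomial is an invariant function $c$ on monomials which vanishes in degrees greater than $n$ and satisfies
\[ c(m)=(-2)^{\varrho(m)}c(\bar m). \]
Its form $\nabla^n$ is the restriction of $c$ to degree $n$. This proves necessity.

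Conversely, let $\psi$ satisfy the conditions. For $m$ of degree $n$, choose $c(\bar m)$ with $(-2)^{\varrho(m)}c(\bar m)=\psi(m)$, making one choice for each $\pi$-orbit of such $\bar m$. Put $c=0$ on all other monomials which equal their own reduction, and extend $c$ by the displayed formula. Suppose $\deg m'>n$ and $\bar m'=\bar m$ with $\deg m=n$. Then $m$ involves $\mathcal B_1$, so $c(m')=(-2)^{\deg m'-n}\psi(m)=0$. Thus $c$ vanishes in degrees greater than $n$, as required.
\end{proof}

Two examples show the limits of these surjectivity statements. In both, $M$ is aspherical.

First, Theorem \ref{roots} fails without unique roots. Let $M$ be the orientable line bundle over the Klein bottle, so $\pi=\langle g,h\mid hgh^{-1}=g^{-1}\rangle$. Let $\phi:W\to\Z$ take the value $\pm1$ on $E^{x+,y-}_d$ and $H^{x+,y-}_d$ when $xy^{-1}=g^{\pm1}$, and 0 on all other symbols. Left multiplication preserves $\phi$ up to sign, so $\phi\otimes\phi\in\Delta_2(\Z)$. The symbol $e=E_0^{g+,1-}$ satisfies $he=-e$. An invariant $P$ with $\nabla^2P=\phi\otimes\phi$ would give
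\[ 1=P(e)-2P(0)+P(-e)=2\big(P(e)-P(0)\big), \]
which is impossible. So $\mu_2$ is not onto for $\G=\Z$.

Second, for immersions that are not null-homotopic, $\mu_1$ need not be onto even for $\G=\Q$. Let $N$ be a closed non-orientable surface with $\chi(N)<0$, and let $F\to N$ be its orientation covering, with involution $\iota$. Let $M$ be the quotient of $F\times\R/\Z$ by $(v,\theta)\mapsto(\iota v,-\theta)$. Take a small generic Morse function $\varphi$ on $N$, pull it back to $F$, and consider the loop $J_\theta(v)=(v,\theta+\varphi(v))$. Let $\ell\in\Delta_1(\Q)$ be $(\ep+\ep')/2$ on the $E$ and $H$ symbols with signs $\ep,\ep'$, and 0 on $T$ and $Q$. Near $\theta=0$, and again near $\theta=\frac12$, the loop has one tangency for each critical point of $\varphi$ on $N$, and it has no other CEs. With the preferred side facing increasing $\theta$, a maximum contributes $E^{++}$, a minimum $-E^{--}$, and a saddle $H^{--}$, where we show only the signs. So $\ell(\beta(J))=2\chi(N)\neq0$, and by Theorem \ref{main}, $\ell$ is not in the image of $\mu_1$.

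It remains to say what has not been put in closed form. When $\A$ is not null-homotopic, or $\tM$ is compact, we have a formula for $\beta$ only modulo torsion. For coefficient groups with torsion, Theorem \ref{main} then requires adding up the symbols along loops generating $\Gamma$. Also, the two parities in Theorem \ref{sep}(2) are read from a regular homotopy. A formula for them in terms of a single immersion is asked for in \cite{f} already for $M=\E$, and we do not provide one.

\end{document}
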